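\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be@}{}
\newcommand{\bn}{\mathbf{e}}
\newcommand{\bF}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\begin{center}
{\LARGE\bf Null energy condition and stability:\\[0.3cm]
the exact relation for scalar media}\\[15pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which energy-momentum tensors can be carried by a background
free of ghosts and gradient instabilities, in Lorentz invariant theories of
scalar fields with first-derivative Lagrangians. If the field gradients do
not span space-time, stability implies the null energy condition, with no
assumption of isotropy or subluminality. If they do, a tensor occurs if and
only if it is positive on at least one null vector. For every tensor we
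find the optimal lower bound on the speed of the fastest mode. With Einstein
gravity included, the criterion becomes a necessary and sufficient
inequality on the curvature. It excludes static spherically symmetric
wormholes. It admits an explicit static, asymptotically flat, axisymmetric
wormhole, supported by four minimally coupled scalars, which has no ghost or
gradient instability at any point or in any direction.
\end{abstract}

\section{Introduction}

Einstein's equations restrict the geometry of space-time only after
something is assumed about their source. The usual minimal assumption is the
null energy condition (NEC), $T_{\mu\nu}n^\mu n^\nu\ge0$ for all null $n$.
It underlies Penrose's singularity theorem and forbids traversable wormholes
\cite{MT}. One would like to know how much of it follows from the more basic
demand that matter be stable.

The natural place to ask is the class of scalar theories whose Lagrangian
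depends on the fields and their first derivatives. It contains sigma models,
k-essence, and the effective theories of fluids, solids and supersolids.
Dubovsky, Gr\'egoire, Nicolis and Rattazzi \cite{DGNR} proved that in this
class a stable background obeys the NEC if it is isotropic or if all its
modes are subluminal. They also gave anisotropic, superluminal examples that
are stable and violate it. Buniy, Hsu and Murray \cite{BHM} reached the same
conclusion for causal theories. They noted that causality need not be
assumed when there are at most $D-2$ independent field gradients in $D$
dimensions.

Later work turned to Lagrangians with higher derivatives, where the NEC can
be violated on isotropic backgrounds \cite{CLNS,NRT}, even subluminally
\cite{subl}; see \cite{review} for a review. Static spherical wormholes have
ghosts in Horndeski theory \cite{EM}, and solutions without short-distance
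instabilities have been reported beyond Horndeski \cite{FHPST,MRV}. In the
first-derivative class, as far as we know, the gap between the no-go
theorems and the counterexamples has remained open. It was not known which
tensors are possible, how many fields they need, how superluminal they must
be, or whether they can support any of the geometries that the NEC forbids.

Here we close this gap. We show that stable NEC violation needs exactly $D$
independent gradients. We then give a single inequality that is necessary
and sufficient for a prescribed energy-momentum tensor to coexist with
prescribed causal properties of the perturbations. The two no-go theorems of
\cite{DGNR} are special cases. The inequality yields the complete list of
stable energy-momentum tensors, the best possible speed for each, and the
complete list of metrics that such matter can source.

Section~\ref{setup} fixes the notation, and section~\ref{stab} puts the
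stability criterion of \cite{DGNR} in covariant form. The classification is
proved in section~\ref{main} and the bounds on speeds in
section~\ref{speed}. In section~\ref{grav} we include gravity and present
the wormhole, whose curvature is checked in the appendix.

Our starting point, the exchange identity (\ref{identity}), is due to
\cite{DGNR}, as is the use of backgrounds $\phi^I=x^I$ to build examples.
The main new step is the converse: the elementary inequalities that follow
from this identity are the only obstructions. As in \cite{DGNR}, stability
means the absence of ghosts and gradient instabilities. We make no claim
about wavelengths comparable to the scale on which the background varies.
Nor do we claim that the superluminal theories have a conventional
ultraviolet completion, which is not expected \cite{Adams}.

\section{Setup}
\label{setup}

We work in $D=d+1\ge2$ dimensions with signature $(-,+,\dots,+)$. The matter
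action for $N$ scalars is
\be
\label{action}
S=\int d^Dx\,\sqrt{-g}\,F(\phi^I,B^{IJ})\,,\qquad
B^{IJ}=g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J\,.
\ee
Subscripts on $F$ denote derivatives with respect to $B^{IJ}$. At short
distances we may take the metric flat and the background gradients
$A^I_\mu=\partial_\mu\phi^I$ constant. With $Z_{IJ}=-2F_{IJ}$,
\be
\label{T}
T_{\mu\nu}=Z_{IJ}A^I_\mu A^J_\nu+F\,\eta_{\mu\nu}\,.
\ee
We abbreviate $T(p)=T_{\mu\nu}p^\mu p^\nu$ and $Q(p)=-p^2$. The quadratic
Lagrangian of a perturbation $\pi^I$ of momentum $p$ is governed by the real
symmetric matrix
\be
\label{L}
L_{IJ}(p)=Q(p)\,Z_{IJ}+4F_{KI,LJ}\,(A^K\!\cdot p)(A^L\!\cdot p)\,,
\ee
which equals $\omega^2-\bk^2$ for a canonical field.

For the Goldstone polarizations $\pi^I=A^I\cdot q$ define
$L(p,q)=L_{IJ}(p)(A^I\cdot q)(A^J\cdot q)$. This function is biquadratic,
that is, a quadratic form in each of $p$ and $q$. The second term in
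(\ref{L}) contributes symmetrically in $p$ and $q$. Using (\ref{T}) in the
first term gives the identity of \cite{DGNR},
\be
\label{identity}
L(p,q)-L(q,p)=Q(p)\,T(q)-Q(q)\,T(p)\equiv\Delta(p,q)\,.
\ee

\section{A covariant criterion for stability}
\label{stab}

We call a background {\it stable} if there are future-directed time-like
vectors $u$ and $w$ such that, as matrices,
\begin{itemize}
\item[\it(i)] $L(u)$ is positive definite;
\item[\it(ii)] $L(s)$ is negative definite for every $s\ne0$ orthogonal to $w$.
\end{itemize}
Choose time slices orthogonal to $u$ and let time flow along $w$. Then
$L(u)$ is the kinetic matrix and $-L(s)$ is the gradient matrix, so the
Hamiltonian of each Fourier mode is positive. The same is true for the
graviton, because $u$ and $w$ are time-like. All frequencies are therefore
real and the vacuum cannot decay. Conditions of this form define
Christodoulou's regular hyperbolicity \cite{Chr,Wong}; see also \cite{BCEL}.

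The criterion of \cite{DGNR} looks weaker. It asks that in some Lorentz
frame the frequencies be real, and that no set of quanta, gravitons
included, have zero total momentum. For non-degenerate dispersion relations
the two criteria agree, as we now show.

Let $u$ be the time direction of that frame. It is shown in section 4 of
\cite{DGNR} that $L(u)>0$, and that for each $\bk\ne0$ the matrix
$L(\omega,\bk)$ is negative definite at some $\omega$. All $N$ eigenvalues
must then change sign above this value of $\omega$, and again below it. This
accounts for the $2N$ roots of $\det L$, and the upper $N$ are the energies
of the quanta. Let $\mathcal P$ be the cone formed by their momenta together
with the future light cone. The lower roots lie in $-\mathcal P$.

The intersection of $\mathcal P$ with a Euclidean unit sphere is compact. By
assumption its convex hull misses the origin. A separating hyperplane then
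provides a vector $w$ with $-w\cdot p>0$ on $\mathcal P$. It is future
time-like because $\mathcal P$ contains the light cone. Take $s\ne0$
orthogonal to $w$. On the line $p=s+\lambda u$ the quantity $-w\cdot p$ has
the sign of $\lambda$. Hence the upper roots have $\lambda>0$ and the lower
roots have $\lambda<0$. The point $s$ lies between the two groups, where $L$
is negative definite. This is {\it(ii)}.

From now on we use the rest frame of $w$ and write $u=(1,\ba)$, so that the
time slices are $x^0-\ba\cdot\mathbf x={\rm const}$. When $\ba=0$ is
allowed, the Hamiltonian of this Lorentz frame is positive in the ordinary
sense. In that case let $v$ be the largest phase velocity over all modes and
directions. For a unit vector $\bn$, the matrix $L(\nu,\bn)$ is singular at
the largest root $\nu$ and positive above it. Therefore
\be
\label{vR}
v<1/R\quad\Longleftrightarrow\quad L(1,\ba)>0\ \text{ for all }\ |\ba|\le R\,.
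\ee

\section{Stable energy-momentum tensors}
\label{main}

\subsection{Fewer than $D$ independent gradients}

Suppose that some vector $U\ne0$ is orthogonal to all the $A^I$. If $U$ is
also orthogonal to $w$, it is space-like and $L(U)=Q(U)Z$, so {\it(ii)}
gives $Z>0$.

Otherwise choose $\lambda$ so that $s=u-\lambda U$ is orthogonal to $w$. The
vector $s$ is space-like or zero. Since $A^I\cdot s=A^I\cdot u$, the second
term of (\ref{L}) cancels in the difference
\be
L(u)-L(s)=\big[Q(u)-Q(s)\big]Z\,.
\ee
The left side is positive definite and the bracket is positive, so again
$Z>0$. By (\ref{T}) we have proved:

\medskip\noindent{\bf(A)} {\it If the gradients do not span space-time,
stability implies the NEC.}\medskip

This extends the observation of \cite{BHM} from $D-2$ to $D-1$ gradients. In
four dimensions it covers every three-field solid, however strained and
however superluminal. We will see that it cannot be extended further.

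\subsection{The criterion for $D$ independent gradients}

In the rest frame of $w$ write, for $p=(\omega,\bk)$,
\be
T(p)=\rho\,\omega^2-2\omega\,\bF\cdot\bk+\sum_i\sigma_i k_i^2\,.
\ee
Here $\rho$ is the energy density, $\bF$ is the energy flux, and the axes
$\bn_i$ diagonalize the stress, with principal pressures
$\sigma_1\le\dots\le\sigma_d$. Define $M_i(p)=T(p)+\sigma_iQ(p)$ and
\be
\label{m}
m_i(\ba)=M_i(1,\ba)=\rho+\sigma_i-2\,\bF\cdot\ba
+\sum_j(\sigma_j-\sigma_i)\,a_j^2\,,\qquad m=\min_i m_i\,.
\ee
On the sphere $|\ba|=1$ every $m_i$ equals $T(n)$, with $n=(1,\ba)$ null.
Inside the sphere $m=m_1$, which is convex. Thus $m$ is an extension of the
null energy off the light cone. Our main result is the following.

\medskip\noindent{\bf(B)} {\it Fix $T_{\mu\nu}$ and $w$. Let $K$ be a
non-empty compact convex set of vectors $\ba$, which either lies in
$|\ba|\le1$ or is a round ball. Consider backgrounds of theories
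(\ref{action}) whose gradients span space-time and whose energy-momentum
tensor is $T_{\mu\nu}$. There is one that satisfies (ii) and has
$L(1,\ba)>0$ for all $\ba\in K$ if and only if
\be
\label{crit}
m(\ba)>0\quad\text{for all }\ba\in K\,.
\ee
In that case $D$ fields suffice, and $F$ can be taken to be a quadratic
polynomial in $B^{IJ}$, independent of $\phi^I$.}\medskip

Necessity is immediate. With $u=(1,\ba)$ and $s=(0,\bn_i)$,
eq.~(\ref{identity}) reads
\be
m_i(\ba)=L(u,s)-L(s,u)\,.
\ee
Because the gradients span, neither polarization vanishes. The first term is
then positive and the second is negative.\footnote{If the definiteness
conditions are relaxed to semi-definiteness, as is appropriate for fluids
and other degenerate media, the same arguments give $Z\ge0$ in (A) and
$m\ge0$ in (B).}

The no-go theorems of \cite{DGNR} are contained in (\ref{crit}). For
subluminal modes $K$ can be the whole unit ball, and its boundary gives the
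NEC. For $\bF=0$ and equal pressures, $m$ is the constant $\rho+\sigma_1$.

\subsection{Construction of the theory}
\label{constr}

We now assume (\ref{crit}) and build the theory in three steps. We write
$x_+=\max(x,0)$.

\medskip\noindent$\bullet$ {\it Step 1.} For each $i$ there is a vector
$\bb^{(i)}$ such that the non-negative quadratic form
\be
P_i(\omega,\bk)=\sum_j(\sigma_j-\sigma_i)_+\big(k_j-\omega\,b^{(i)}_j\big)^2
\ee
satisfies
\be
\label{step1}
m_i(\ba)>P_i(1,\ba)\quad\text{on }K\,.
\ee

If $K$ lies in the unit ball, take every $\bb^{(i)}$ to be a point $\bb$
that minimizes $m_1$ on $K$. Convexity of $K$ gives
$\nabla m_1(\bb)\cdot(\ba-\bb)\ge0$ for $\ba\in K$. Hence
\be
m_i(\ba)\ge m_1(\ba)\ge m_1(\bb)+\sum_j(\sigma_j-\sigma_1)(a_j-b_j)^2\,.
\ee
Since $m_1(\bb)>0$ and $\sigma_j-\sigma_1\ge(\sigma_j-\sigma_i)_+$, this
implies (\ref{step1}).

If $K$ is the ball $|\ba-\mathbf c|\le R$, let $\bb=\bb^{(i)}$ minimize
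$m_i$ on it. The case $R=0$ is trivial. For $R>0$ we use the standard
characterization of the minimum of a quadratic function on a ball \cite{MS}.
There is a multiplier $\kappa\ge0$, vanishing if $\bb$ is interior, such
that $m_i+\kappa|\ba-\mathbf c|^2$ is convex and is stationary at $\bb$. In
our notation, $\sigma_j-\sigma_i+\kappa\ge0$ for all $j$, and
\be
m_i(\ba)=m_i(\bb)+\sum_j(\sigma_j-\sigma_i+\kappa)(a_j-b_j)^2
+\kappa\big(R^2-|\ba-\mathbf c|^2\big)\,.
\ee
Since $\sigma_j-\sigma_i+\kappa\ge(\sigma_j-\sigma_i)_+$,
eq.~(\ref{step1}) follows again.

\medskip\noindent$\bullet$ {\it Step 2.} We find a biquadratic function that
obeys (\ref{identity}) and has the required signs. For $p=(\omega,\bk)$ and
$q=(\omega',\bk')$ set
\be
L_1(p,q)=-\sum_ik_i^2P_i(q)+\sum_ik_i'^2\big[M_i(p)-P_i(p)\big]
+\sum_{i,j}(\sigma_j-\sigma_i)_+\,k_i^2k_j'^2\,.
\ee
At $\omega'=0$ the first and third terms cancel. At $\omega=0$ the second
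and third cancel, because $x-x_+=-(-x)_+$. Thus
\be
\label{faces}
L_1\big|_{\omega=0}=-\sum_ik_i^2P_i(q)\,,\qquad
L_1\big|_{\omega'=0}=\sum_ik_i'^2\big[M_i(p)-P_i(p)\big]\,.
\ee
It follows that for $\omega'=0$
\be
L_1(p,q)-L_1(q,p)=\sum_ik_i'^2M_i(p)=\Delta(p,q)\,.
\ee
By antisymmetry, $L_1(p,q)-L_1(q,p)=\Delta(p,q)$ also holds for $\omega=0$.
The function
\be
L_2(p,q)=\tfrac12\big[L_1(p,q)+L_1(q,p)+\Delta(p,q)\big]
\ee
therefore satisfies (\ref{identity}) everywhere and still has the
restrictions (\ref{faces}).

We are free to add symmetric terms. With $|p|^2=\omega^2+\bk^2$, put
\be
\label{Lfinal}
L(p,q)=L_2(p,q)+\lambda\,\omega^2\omega'^2
-\delta\big(\bk^2|q|^2+|p|^2\bk'^2\big)\,.
\ee
Consider the compact set where $p=(1,\ba)$, $\ba\in K$ and $|q|=1$. By
(\ref{step1}) and (\ref{faces}), $L_2$ is positive on its subset
$\omega'=0$, and hence for $|\omega'|$ below some positive bound. For large
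$\lambda$, then, $L_2+\lambda\omega'^2$ is positive on the whole set. It
stays positive when the last term of (\ref{Lfinal}) is included with a small
$\delta>0$. On the other hand, at $\omega=0$ we have
$L\le-\delta\,\bk^2|q|^2$, since $P_i\ge0$. These are the required signs.

\medskip\noindent$\bullet$ {\it Step 3.} It remains to obtain (\ref{Lfinal})
from a Lorentz invariant action. By (\ref{identity}), the biquadratic
function $L(p,q)-Q(p)T(q)$ is symmetric in $p$ and $q$. Symmetric
biquadratic functions are spanned, by polarization, by the products
$W(p)W(q)$ with $W$ a quadratic form. For the symmetric tensor
$X^{\mu\nu}=\frac12(p^\mu q^\nu+q^\mu p^\nu)$ one has
\be
W(p)W(q)=2\,{\rm tr}(WXWX)-({\rm tr}\,WX)^2\,.
\ee
Hence there is a quadratic form $C$ on symmetric tensors such that
\be
\label{C}
L(p,q)=Q(p)\,T(q)+C(X)\,.
\ee
Now take $D$ fields and the Lagrangian
\be
\label{F}
F=-\tfrac12\,T_{IJ}\tilde B^{IJ}+\tfrac18\,C(\tilde B)\,,\qquad
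\tilde B^{IJ}=B^{IJ}-\eta^{IJ}\,.
\ee
The constant coefficients carry only flavor indices, so the theory is
Lorentz invariant. The configuration $\phi^I=x^I$ solves the field
equations. On it $F=0$ and $Z_{IJ}=T_{IJ}$, so its energy-momentum tensor is
$T_{\mu\nu}$. Eq.~(\ref{L}) reproduces (\ref{C}), and every polarization has
the form $A^I\cdot q$. This completes the proof of (B).

\subsection{The complete list}

Suppose a stable background has spanning gradients. Then $m_1>0$ at some
point inside the unit ball. A convex function attains its maximum on the
boundary, so $T(n)>0$ for some null $n$. Conversely, if $T(n)>0$, then $m>0$
at nearby interior points, and we may apply (B) with $K$ one such point.

If the gradients do not span, (A) gives the NEC. Then either $T(n)>0$ for
some $n$, or $T$ vanishes on the light cone and is proportional to
$\eta_{\mu\nu}$. The latter is realized by a constant canonical field with a
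constant potential. We conclude:

\medskip\noindent{\bf(C)} {\it A symmetric tensor is the energy-momentum
tensor of a stable background of some theory (\ref{action}) if and only if
it is proportional to the metric or is positive on at least one null
vector.}\medskip

The NEC can thus fail in all directions outside an arbitrarily small patch
of the celestial sphere.

\section{How fast must the modes be?}
\label{speed}

Consider backgrounds with spanning gradients whose Hamiltonian is positive
in a given Lorentz frame, so that $u=w$ is allowed. By (A), spanning is
automatic when the NEC is violated. Applying (B) to balls centered at the
origin and using (\ref{vR}), we obtain:

\medskip\noindent{\bf(D)} {\it Such a background with a given $T_{\mu\nu}$
exists if and only if $\rho+\sigma_1>0$. The infimum of the maximal speed
$v$ over all of them is
\be
\label{vstar}
v_*=\Big[\min\big\{|\ba|:\ m(\ba)\le0\big\}\Big]^{-1},
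\ee
with $v_*=0$ if $m$ is everywhere positive.}\medskip

This makes the link between NEC violation and superluminality quantitative.
Let the NEC fail along $n=(1,\bn)$, and let $\sigma_{\bn}=T_{ij}e^ie^j$ be
the pressure along $\bn$. For $0\le x\le1$ we have
$m(x\bn)\le\rho+\sigma_{\bn}-2x\,\bF\cdot\bn$. Therefore
\be
\label{linear}
v\ge\frac{2\,\bF\cdot\bn}{\rho+\sigma_{\bn}}>1\,,\qquad\text{that is,}\qquad
T(n)\ge-(v-1)(\rho+\sigma_{\bn})\,.
\ee
The constant cannot be improved: for equal pressures (\ref{vstar}) gives
exactly $v_*=2|\bF|/(\rho+\sigma_1)$. More generally, if the NEC is violated
and the flux points along the principal axis $\bn_i$, the nearest zero of
$m$ lies on that axis, and
\be
v_*=\frac{|\bF|+\sqrt{\bF^2-(\rho+\sigma_1)(\sigma_i-\sigma_1)}}{\rho+\sigma_1}\,.
\ee

Eq.~(\ref{vstar}) is also sharp below the speed of light. At zero flux it
becomes
\be
v_*^2=\frac{\sigma_d-\sigma_1}{\rho+\sigma_d}\,,
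\ee
so anisotropic stress requires fast sound. This is a relativistic relative
of Biot's relation between shear wave speeds in a prestressed solid
\cite{Biot}.

As a check, take $d\ge2$ and a tensor of perfect fluid form moving with
velocity $V$. Up to a common positive factor, the functions $m_i$ are
$(1-Va_\parallel)^2$ and $1+V^2-2Va_\parallel-V^2\ba_\perp^2$. They give
$v_*=2V/(1+V^2)$. This is the downstream speed of sound when the rest frame
sound speed equals $V$, which is Landau's threshold for positive energy.

Speeds depend on the frame, and one may also optimize over $w$. Let
$T(n)>0$, choose a null $\bar n$ with $n\cdot\bar n=-\frac12$, and use the
frame whose time axis is $w=\zeta n+\bar n/\zeta$ and whose last space axis
is $\zeta n-\bar n/\zeta$. As $\zeta\to\infty$,
\be
\zeta^{-2}\,T(p)\to T(n)\,(\omega+k_d)^2\,.
\ee
For the limiting tensor, $m\ge T(n)(1+a_d)^2$ on the unit ball. The function
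$m$ is continuous in $T$ and homogeneous of degree one. So for any $R<1$ it
is positive on $|\ba|\le R$ once $\zeta$ is large. Hence {\it every tensor
that is positive on one null vector is realized with $v<1+\epsilon$, for any
$\epsilon>0$, in a frame where the Hamiltonian is positive}. The very fast
mode of the three-dimensional example in \cite{DGNR} is thus not a necessary
feature.

\section{Towards traversable wormholes}
\label{grav}

\subsection{Which metrics can be sourced}

Let $D=4$ and add the Einstein--Hilbert action to (\ref{action}). The
Einstein equations contain only first derivatives of $\phi^I$, and the
scalar equations contain only first derivatives of the metric. In harmonic
gauge the second-derivative part of the system is therefore block diagonal.
One block is the wave operator acting on the metric and the other is
(\ref{L}). At short distances the spectrum consists of ordinary gravitons
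and the modes studied above.

We call a solution {\it locally stable} if {\it(i)} and {\it(ii)} hold at
each point, with $w$ a smooth time-like field and $u\propto-\nabla\tau$ for
a global time function $\tau$. A single notion of time then serves for all
the modes.

\medskip\noindent{\bf(E)} {\it Let $g$ be a Lorentzian metric on an open
subset of $\mathbb R^4$, with given $\tau$ and $w$, and set
$T_{\mu\nu}=G_{\mu\nu}/8\pi G_N$. The metric is part of a solution of some
theory (\ref{action}), with spanning gradients and locally stable with
respect to $\tau$ and $w$, if and only if $m(\ba)>0$ at every point. Here
$(1,\ba)\propto-\nabla\tau$ in the rest frame of $w$.}\medskip

Necessity follows from (B). For the converse, call a form $C$ admissible at
a point if (\ref{C}) satisfies {\it(i)} and {\it(ii)} there. By
section~\ref{constr} admissible forms exist at every point. They form a
convex set. Since the inequalities are strict, a form admissible at one
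point remains so nearby. A partition of unity then gives a smooth admissible
field $C_x$. Define
\be
\label{Fgrav}
F(\phi,B)=-\tfrac12\,T_{IJ}(\phi)\,\tilde B^{IJ}+\tfrac18\,C_\phi(\tilde B)\,,
\qquad \tilde B^{IJ}=B^{IJ}-g^{IJ}(\phi)\,,
\ee
where $T_{IJ}(\phi)$, $g^{IJ}(\phi)$ and $C_\phi$ are now fixed functions on
field space. On $\phi^I=x^I$ the energy-momentum tensor is $T_{\mu\nu}$, so
Einstein's equations hold. The Bianchi identity makes $T_{\mu\nu}$
conserved, and this implies the scalar equations because
$\partial_\mu\phi^I$ is invertible. This proves (E). If $g$, $d\tau$ and $w$
do not depend on $x^0$, the gluing can be done on one slice, and $F$ is
invariant under shifts of $\phi^0$.

Reconstructing a metric from four scalars used as coordinates is a familiar
device. In \cite{NN} the resulting ghosts are removed by constraints. Here
there are no constraints, and all four scalars propagate with positive
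energy.

\subsection{An obstruction}

Take a closed space-like two-surface in a locally stable solution. At a
point where $\tau$ is maximal on it, $u$ is normal to the surface. So
$u=n_++n_-$, with $n_\pm$ suitably scaled future null normals. The normal
plane also contains a space-like vector $s=\alpha n_+-\beta n_-$ orthogonal
to $w$, with $\alpha,\beta>0$. Arguing as in \cite{DGNR},
\be
0\le L(u,s)-L(s,u)=Q(u)\,(\alpha+\beta)\big[\alpha\,T(n_+)+\beta\,T(n_-)\big]\,.
\ee
The NEC therefore cannot fail along both null normals everywhere on a closed
surface.

For a static spherical metric $-e^{2\Phi}(dx^0)^2+dl^2+r^2d\Omega^2$, both
radial null energies are negative multiples of $(e^{-\Phi}r')'$. In a
wormhole $r'$ passes from negative to positive values, so both are negative
on some sphere. Hence {\it no static spherically symmetric wormhole is
locally stable}. This holds even if the scalars are superluminal and break
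the symmetries of the metric.

\subsection{A wormhole without ghosts or gradient instabilities}
\label{worm}

The obstruction acts only at the critical points of $\tau$ on each sphere.
This suggests how to evade it. We let $\tau$ vary with latitude, make the
NEC hold near the two poles, and put the violation in a belt where the
slices are tilted. By (\ref{m}) the tilt helps if the tangential pressure is
large. This is so in the long throat of an extremal charged black hole, a
geometry also used for the quantum wormholes of \cite{MMP}. We open the
throat with the profile of \cite{Ellis,SV} and add a small quadrupole.

In units of an arbitrary length, and with $x\in\mathbb R$, consider
\begin{gather}
\label{metric}
ds^2=-H^{-2}(dx^0)^2+H^2\big[dx^2+y^2(d\theta^2+\sin^2\!\theta\,d\varphi^2)\big]\,,\\
y=\sqrt{1+x^2}\,,\qquad H=1+\frac\mu y+\frac{P}{y^2}\,,\qquad
P=\frac{3\cos^2\theta-1}{2}\,,\qquad\mu\ge10^3\,.\nonumber
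\end{gather}
The function $H$ is smooth, bounded and larger than one, so there is no
horizon or singularity. There are two asymptotically flat ends, each of mass
$\mu/G_N$, joined by a throat at $x=0$. The quadrupole changes $H$ by a
fraction smaller than $1/\mu$. The NEC is violated along both radial
directions throughout the equatorial plane.

Take $w$ along $\partial_0$ and
\be
\label{tau}
\tau=x^0-\frac{(y+\mu)^2}{2y}\cos\theta\,.
\ee
We show in the appendix that $\nabla\tau$ is time-like and that $m(\ba)>0$
everywhere. The manifold is covered by the single chart $\phi^0=x^0$,
$\phi^i=e^x\hat n^i(\theta,\varphi)$, with $\hat n$ the unit radial vector.
So (E) applies:

\medskip\noindent{\bf(F)} {\it The wormhole (\ref{metric}) is an exact,
locally stable solution of Einstein gravity minimally coupled to four
scalars with a smooth first-derivative Lagrangian.}\medskip

This is the same standard of stability as in \cite{MRV}: it covers all
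polarizations and directions of propagation at short distances. Here it is
met without modifying gravity and without second derivatives in the matter
Lagrangian. The price is that some of the scalar modes are superluminal, as
\cite{DGNR} requires.

\section{Summary}

We have found the exact relation between stability and the energy-momentum
tensor in first-derivative scalar theories. With fewer than $D$ independent
gradients the NEC is a consequence of stability alone. With $D$ of them, the
only condition is positivity of the function $m$ of eq.~(\ref{m}) along the
chosen time slicing. Every tensor that is positive on a single null vector
is then realized, and eq.~(\ref{vstar}) gives the best possible speed of its
fastest mode.

The same inequality decides which metrics this matter can support. It rules
out static spherical wormholes but allows one with an arbitrarily small
quadrupole deformation. Within this class of theories, the absence of ghosts
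and gradient instabilities does not suffice to exclude traversable
wormholes.

The Lagrangians above are designed for the purpose and are controlled only
near the chosen background. We have not studied perturbations of the
wormhole with wavelength comparable to its curvature radius, and it may be
unstable on that scale. Whether the large freedom left in $C$ can remove all
such slow instabilities is an open question.

\appendix
\section{Curvature of the wormhole of section~\ref{worm}}

Let $\hat g$ be the metric in square brackets in (\ref{metric}). All spatial
components below refer to its orthonormal frame along $(x,\theta,\varphi)$.
The metric is static, so $\bF=0$.

For $ds^2=-e^{2\Phi}(dx^0)^2+e^{-2\Phi}\hat g$, the standard static
reduction gives $R_{\mu\nu}w^\mu w^\nu=e^{2\Phi}\hat\nabla^2\Phi$ for unit
$w$, and
$R_{ij}=\hat R_{ij}-2\Phi_i\Phi_j+\delta_{ij}\hat\nabla^2\Phi$. Let
$E_{ij}$ be the matrix with eigenvalues $\rho+\sigma_i$ along the principal
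axes. Setting $\Phi=-\ln H$, we get
\be
8\pi G_NH^2E_{ij}=\hat R_{ij}-\frac{2\hat\nabla^2H}{H}\,\delta_{ij}
+\frac{2}{H^2}\big(|\hat\nabla H|^2\delta_{ij}-H_iH_j\big)\,.
\ee
The only non-zero component of $\hat R_{ij}$ is $\hat R_{xx}=-2/y^4$. Also
\be
\hat\nabla^2\frac1y=-\frac1{y^5}\,,\qquad
\hat\nabla^2\frac{P}{y^2}=-\frac{4P}{y^4}\Big(1+\frac1{y^2}\Big)\,.
\ee
The rescaled matrix $\mathcal E=4\pi G_Ny^4H^3E$ is therefore
\be
\mathcal E={\rm diag}(r_\parallel,r_\perp,r_\perp)+\mathcal W\,,\qquad
\mathcal W_{ij}=\frac{\mathbf h^2\delta_{ij}-h_ih_j}{H}\ \ge0\,,
\ee
where
\begin{gather}
r_\parallel=-1+P\Big(4+\frac3{y^2}\Big)\,,\qquad
r_\perp=\frac\mu y+4P\Big(1+\frac1{y^2}\Big)\,,\\
\mathbf h=y^2\hat\nabla H=\Big(-\frac xy\Big(\mu+\frac{2P}y\Big),\,
-\frac{3\sin\theta\cos\theta}{y},\,0\Big)\,.
\end{gather}
On the equator $\mathcal E_{xx}=-3-\frac32y^{-2}<0$, which is the NEC
violation mentioned in the text.

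The tilt of the slices (\ref{tau}) is $\ba=H^{-2}\hat\nabla(x^0-\tau)$.
Explicitly,
\be
\ba=c\,\Big(\frac xy\,\frac{y-\mu}{y+\mu}\cos\theta,\,-\sin\theta,\,0\Big)\,,
\qquad c=\frac{(1+\mu/y)^2}{2H^2}\,.
\ee
The ratio $H/(1+\mu/y)$ differs from one by less than $10^{-3}$. So
$0.499<c<0.502$ and $|\ba|<0.502$, and $\nabla\tau$ is time-like. By
(\ref{m}), $m(\ba)$ is a positive multiple of
\be
\tilde m=(1-\ba^2)\,\lambda_{\min}(\mathcal E)+\mathcal E_{ij}a_ia_j\,.
\ee

In the polar caps, $P\ge\frac12$, we have $r_\parallel\ge1$ and $r_\perp>0$.
There $\mathcal E$ is positive definite and $\tilde m>0$.

In the belt, $-\frac12\le P<\frac12$, we have $\sin^2\theta>\frac13$ and so
$a_\theta^2>0.083$. We also have $r_\parallel\ge-\frac92$ and
$r_\perp\ge\mu/y-4$, so that $\lambda_{\min}(\mathcal E)\ge-\frac92$ and
\be
\tilde m\ge-\frac92+\frac\mu y\,a_\theta^2
+\frac{(h_xa_\theta-h_\theta a_x)^2}{H}\,.
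\ee
If $y\le\mu/60$, the second term exceeds $4.9$. If $y>\mu/60$, then $y>16$,
$H<62$, $|h_x|>990$, $|a_\theta|>0.28$ and $|h_\theta a_x|<1$, so the third
term exceeds $276^2/62>10^3$. In both cases $\tilde m>0$.

\end{document}
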